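# Repulsive Casimir interaction in convex cavities: Boyer oscillators of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the electromagnetic Casimir interaction of a permeable body of arbitrary shape with an ideally conducting convex cavity that encloses it. We prove, at every temperature and to all orders of multiple scattering, that the free energy is a convex function of the position of the body. In a bounded cavity there is exactly one equilibrium position, with a positive spring constant in every direction. The same holds for a body less polarizable than a fluid filling the cavity. The spring constant is at least one third of its additive Casimir–Polder value, and convexity of the cavity cannot be dropped. For dielectric and metallic bodies in vacuum the free energy is instead concave. Between parallel conductors, the ideally permeable plate is the stiffest of all bodies that fit inside it.

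---

Casimir found in 1948 that two ideal conductors attract because they modify the fluctuations of the electromagnetic field [1]. Two mechanisms are known to reverse this force. Dzyaloshinskii, Lifshitz and Pitaevskii obtained repulsion across a fluid whose permittivity lies between those of the two bodies [2], and Boyer obtained it between an ideal conductor and an ideally permeable plate in vacuum [3]. Sarabadani, Ojaghi Dogahe and Podgornik showed that a permeable plate between two conducting plates has a stable equilibrium in the normal direction, and computed the spring constant of this *Boyer oscillator* at all temperatures [4].

Repulsion across a fluid has been measured [5], and stable equilibria have been calculated for particular shapes. These include nested cylinders [6], a sphere or small spheroid in a spherical cavity [7], pistons [8], and pairs of perfect electromagnetic conductor spheres [9]. For general shapes, Romaniega determined the sign of the energy, and of the mean pressure when one surface is spherical [10]. Rahi, Kardar and Emig proved that the Laplacian of the energy is nonpositive for bodies of the same material class [11]. For opposite classes their formula contains terms of both signs, so it allows stability but does not establish it.

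Here we settle this competition for every ideally conducting convex cavity and every shape of the body. We control the full Hessian of the free energy at all positions. The closest mathematical precedent is the convexity of the scalar Robin function, which describes a point charge in a grounded convex cavity [12]. The present problem also involves the vector character of the field, retardation, and repeated scattering between an extended body and the wall.

Let the cavity be an open convex set $\Omega\ne\mathbb R^3$ with an ideally conducting wall. The body $\mathcal B\subset\Omega$ is the closure of a bounded Lipschitz open set. It is rigid, with fixed orientation and position $\mathbf r$. At each imaginary frequency $i\xi$ it has real, symmetric, positive tensors $\epsilon(x)$ and $\mu(x)$, bounded and with bounded inverses. These are measured relative to the homogeneous medium in the cavity, whose refractive index is $n_M\ge1$. We put $\kappa=n_M\xi/c$ and

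$$\chi=\mathrm{diag}\,(1-\epsilon,\;1-\mu^{-1})<1 ,\tag{1}$$

a $6\times6$ matrix that acts on $(\mathbf E,\mathbf B)$ and vanishes outside $\mathcal B$.

We call the body *repulsive* if two conditions hold:

1. At all frequencies $\chi\ge0$, that is, $\epsilon\le1$ and $\mu\ge1$.
2. At some Matsubara frequency, $\chi\ge\chi_0P$ throughout $\mathcal B$. Here $\chi_0>0$, and $P$ projects onto either the electric or the magnetic components. At $T=0$ this is required on a set of frequencies of positive measure.

A purely magnetic body in vacuum is repulsive, and so is a bubble in a nonmagnetic liquid.

We use the Matsubara formalism in four-dimensional notation, with indices $a,b=0,\dots,3$ and $\partial_0=i\kappa$. We write $(dA)_{ab}=\partial_aA_b-\partial_bA_a$, $(\delta F)_b=-\partial_aF_{ab}$ and $\langle F,G\rangle=\frac12\int\bar F_{ab}G_{ab}\,d^3x$. The Euclidean action is proportional to $\langle F,(1-\chi)F\rangle$.

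As in the theory of composites [13], it is convenient to work with orthogonal projections. Let $\Pi_0$ project onto the closure of the fields $dA$ with $A\in C_c^\infty(\mathbb R^3)$, and let $\Pi$ do the same for $A\in C_c^\infty(\Omega)$. These are the field correlators of free space and of the empty cavity. Their difference $\Gamma=\Pi_0-\Pi$ is again a projection. The scattering operators of the body in free space and in the cavity are

$$\mathbb T=(1-\chi\Pi_0)^{-1}\chi,\qquad \mathbb W=(1-\chi\Pi)^{-1}\chi=(1+\mathbb T\Gamma)^{-1}\mathbb T .\tag{2}$$

Both are Hermitian and supported on $\mathcal B$. Integrating over the field and removing the self-energies gives the standard scattering formula [14],

$$\mathcal F(\mathbf r)=\frac{k_BT}{2}\sum_{n=-\infty}^{\infty}\Phi(\xi_n,\mathbf r),\qquad \Phi=\ln\det(1+\Gamma\mathbb T\Gamma),\tag{3}$$

where $\xi_n=2\pi|n|k_BT/\hbar$. At $T=0$, $\frac{k_BT}{2}\sum_n$ becomes $\frac{\hbar}{2\pi}\int_0^\infty d\xi$. The spring constant along a spatial unit vector $e$ is $k_e=(e\cdot\nabla_{\mathbf r})^2\mathcal F$.

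The material enters the argument through one variational formula. Writing $\mathbb W=\chi+\chi\Pi(1-\Pi\chi\Pi)^{-1}\Pi\chi$ and completing the square gives

$$\langle F,\mathbb WF\rangle=\max_{\psi\in\mathrm{Ran}\,\Pi}\Big[\langle F+\psi,\chi(F+\psi)\rangle-\|\psi\|^2\Big].\tag{4}$$

Thus $\mathbb W$ increases with $\chi$, and the choice $\psi=0$ shows that $\mathbb W\ge\chi$. Using $\chi<1$ for an upper bound and $\psi=-F$ for a lower bound, we also have

$$\langle F,\mathbb WF\rangle\le\|F\|^2\ \ \text{if }\Pi F=0,\qquad \langle F,\mathbb WF\rangle\ge-\|F\|^2\ \ \text{if }\Pi F=F.\tag{5}$$

The same statements hold for $\mathbb T$ with $\Pi_0$ in place of $\Pi$.

We first verify that Eq. (3) converges and can be differentiated. Let $F_k$ be an orthonormal basis of $\mathrm{Ran}\,\Gamma$, so that $\Gamma(x,y)=\sum_kF_k(x)F_k(y)^\dagger$. In $\Omega$ each $F_k$ is *source-free*, meaning $dF_k=\delta F_k=0$, and hence solves $(\nabla^2-\kappa^2)F_k=0$. The average of such a solution over a sphere of radius $s$ is its central value times $\sinh(\kappa s)/\kappa s$. Averaging with a smooth radial weight on a shell around $x$ and applying Bessel's inequality gives, for derivatives of any order $m$,

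$$\sum_k|\partial^mF_k(x)|^2\le C_me^{-\lambda\kappa}.\tag{6}$$

The constants $C_m,\lambda>0$ are uniform on compact subsets of $\Omega$. The kernel $\Gamma(x,y)$ solves the elliptic equation $(\nabla_x^2+\nabla_y^2-2\kappa^2)\Gamma=0$, so it is real analytic on $\Omega\times\Omega$.

Now take a convex neighborhood $U$ of $\mathcal B$ with compact closure in $\Omega$, and a cutoff $\eta\in C_c^\infty(U)$ equal to one near $\mathcal B$. Let $F$ be source-free in $U$. Radial integration from a point of $U$ (the Poincaré lemma) gives $F=dA$ and ${*F}=d\tilde A$, where $*F$ is the dual tensor. By the mean-value property, both potentials are bounded on the support of $\eta$ by $C\|F\|_U$, uniformly in $\kappa$.

The fields $d(\eta A)$ and $*d(\eta\tilde A)$ both equal $F$ on $\mathcal B$. The first lies in the ranges of $\Pi$ and $\Pi_0$, and the second is orthogonal to them. Equation (5) therefore yields

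$$|\langle F,\mathbb TF\rangle|+|\langle F,\mathbb WF\rangle|\le C\|F\|_U^2,\tag{7}$$

with $C$ independent of $\kappa$ and of the material.

By Eqs. (6) and (7), $\Gamma\mathbb T\Gamma$ and all its $\mathbf r$ derivatives have trace norm $O(e^{-\lambda\kappa})$, and $(1+\Gamma\mathbb T\Gamma)^{-1}=1-\Gamma\mathbb W\Gamma$ is uniformly bounded. The operator $1+\Gamma\mathbb T\Gamma$ is positive, because it stays invertible along the path $s\chi$, $0\le s\le1$. Hence $\Phi$ and its derivatives are $O(e^{-\lambda\kappa})$, locally uniformly in $\mathbf r$ and uniformly in $\chi$. Equation (3) may thus be differentiated term by term.

Ideal bodies are monotone limits. The limit $\chi\uparrow1$ on $\mathcal B$ gives the ideally permeable boundary condition of Ref. [4], and $\chi\downarrow-\infty$ gives an ideal conductor. Since $\Phi$ is monotone in $\chi$, the uniform bounds and the Arzelà–Ascoli theorem give convergence with all derivatives. The inequalities below therefore extend to ideal bodies.

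In the frame of the body, a displacement $se$ replaces $\Gamma(x,y)$ by $\Gamma(x+se,y+se)$. Let primes denote $s$ derivatives at $s=0$. Writing $\Phi=\ln\det(1+\mathbb T\Gamma)$ on $\mathcal B$ and using Eq. (2), we obtain

$$\Phi''=\mathrm{Tr}\,\mathbb W\Gamma''-\mathrm{Tr}\,\mathbb W\Gamma'\mathbb W\Gamma'.\tag{8}$$

For a repulsive body the second term is destabilizing, and it need not be small. We shall show that the first term always dominates it.

Assume for now that $\Omega$ is smooth and bounded. Let $n$ be its outward normal and $c_1,c_2\ge0$ its principal curvatures. Counting imaginary time as a tangent direction, the shape operator $S=\nabla n$ has eigenvalues $c_1,c_2,0$ and trace $h=c_1+c_2$. Decompose $e=vn+t$ with $t$ tangent. On the wall, $\nabla$ and $\mathrm{div}$ denote tangential operators. Since $e$ is constant,

$$\nabla v=St,\qquad \mathrm{div}(vt)=t\cdot St-hv^2.\tag{9}$$

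Take a polarization $M\in C_c^\infty(\Omega)$ and let $F=\Pi M$. By the Hodge–Morrey decomposition on $\bar\Omega\times S^1$ [15], $F=dA$ for a potential that is smooth up to the wall and has no tangential components there. Also $\delta F=\delta M$ in $\Omega$. On the wall, therefore,

$$F_{ab}=n_aj_b-n_bj_a,\tag{10}$$

where the tangent vector $j$ represents the induced surface charge and current.

Differentiating Eq. (10) along a tangent vector $X$ gives $n_a\partial_XF_{ab}=(\nabla_Xj)_b$. Splitting Maxwell's equation into normal and tangential derivatives gives

$$0=\partial_aF_{ab}=n_a\partial_nF_{ab}+[(h-S)j]_b-n_b\,\mathrm{div}\,j .$$

The first term on the right is tangential by antisymmetry. Hence

$$\mathrm{div}\,j=0,\qquad n_a\partial_eF_{ab}=\big[\nabla_tj-v(h-S)j\big]_b.\tag{11}$$

Since $\Gamma'=[\partial_e,\Gamma]$ and $\Pi_0$ commutes with translations, in $\Omega$ we have

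$$G\equiv-\Gamma'M=\partial_eF-\Pi\,\partial_eM .\tag{12}$$

This field is source-free. After extending it by zero, we thus have $\Pi G=0$. Because $dF=0$, the vector $e_aF_{ab}$ is a potential for $\partial_eF$. The potential of $\Pi\partial_eM$ has no tangential part on the wall. Consequently $G=d\alpha$, where $\alpha$ has tangential part $vj$ on the wall.

From $\Gamma''=[\partial_e,\Gamma']$ we get $\langle M,\Gamma''M\rangle=2\,\mathrm{Re}\langle\partial_eM,G\rangle$. Green's formula gives

$$\langle\partial_eM,G\rangle=\langle\delta\partial_eF,\alpha\rangle_\Omega=\langle\partial_eF,G\rangle_\Omega-\oint n_a\overline{\partial_eF_{ab}}\;vj_b .$$

The volume term equals $\|G\|^2$, by Eq. (12) and $\Pi G=0$. In the surface term we insert Eq. (11), use $2\,\mathrm{Re}\,\bar j\cdot\nabla_tj=t\cdot\nabla|j|^2$, and integrate by parts with Eq. (9). The result is

$$\langle M,\Gamma''M\rangle=2\|G\|^2+\oint\Big[(t\cdot St)|j|^2+v^2\,\bar j\cdot(h-2S)j\Big].\tag{13}$$

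This is an electromagnetic counterpart of the Hadamard second-variation formulas for scalar problems [16].

Convexity does not make the surface term positive, because $h-2S$ has the eigenvalues $\pm(c_1-c_2)$. We compensate for this with part of $\|G\|^2$, using the integration by parts that underlies the Gaffney and Korn inequalities [17].

A gauge function vanishing on the wall lets us impose $\partial_a\alpha_a=0$ without changing the tangential part of $\alpha$. On the wall write $\alpha=u+wn$ with $u=vj$. Then $n\cdot\partial_X\alpha=\partial_Xw-u\cdot SX$ and $n\cdot\partial_n\alpha=-\mathrm{div}\,u-hw$. It follows that

$$\int_\Omega\overline{\partial_a\alpha_b}\,\partial_b\alpha_a=\oint n_a\bar\alpha_b\,\partial_b\alpha_a=-\oint\Big[\bar u\cdot Su+h|w|^2+2\,\mathrm{Re}\,\bar w\,\mathrm{div}\,u\Big].$$

The left side is the squared norm of the symmetric part of $\partial_a\alpha_b$ minus that of its antisymmetric part. It is therefore at least $-\frac12\|G\|^2$. By Eqs. (9) and (11), $\mathrm{div}\,u=j\cdot St$. Minimizing over $w$ at each point gives

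$$\tfrac12\|G\|^2\ge\oint\Big[v^2\,\bar j\cdot Sj-\frac{|St|^2}{h}|j|^2\Big].\tag{14}$$

Where $h=0$ we have $S=0$, and the quotient is read as zero.

Put $\gamma=c_1c_2/(c_1+c_2)\ge0$, with the same convention. Then $t\cdot St-|St|^2/h=\gamma|t|^2$ and $h-S\ge\min(c_1,c_2)\ge\gamma$. Since $|t|^2+v^2=1$, Eqs. (13) and (14) combine into the central inequality

$$\langle M,\Gamma''M\rangle\ge\tfrac32\|\Gamma'M\|_\Omega^2+\oint\gamma|j|^2 .\tag{15}$$

If we instead sum Eq. (13) over three orthogonal directions, the surface term becomes $2\oint\bar j\cdot(h-S)j\ge0$. Hence

$$\sum_e\langle M,\Gamma''M\rangle\ge2\sum_e\|\Gamma'M\|_\Omega^2 .\tag{16}$$

Equation (15) without its surface term, and Eq. (16), hold for every convex cavity, including boxes, wedges and slabs. To see this, exhaust $\Omega$ by increasing smooth bounded convex domains. Their projections converge strongly to $\Pi$. By the mean-value property, $\Gamma'M$ then converges locally uniformly, so the left sides converge. Fatou's lemma applies to the right sides.

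These relations also hold for any square-integrable $M$ of compact support in $\Omega$. Indeed, by the mean-value property, radial mollification of $M$ only multiplies every term by one common positive constant.

To obtain strict inequalities we need the behavior near the wall of $g(x)=\mathrm{tr}\,P\Gamma(x,x)$. Let $\ell$ be the distance from $x$ to the wall. Outside $\Omega$ there is a ball $D$ of radius $\ell$ whose center is at distance $2\ell$ from $x$. Let $M$ be a uniform unit polarization of $D$, of the type selected by $P$ and directed along the line from its center to $x$. Then $F=\Pi_0M$ lies in $\mathrm{Ran}\,\Gamma$, and $\|F\|^2\le|D|$.

Away from the source, the electric and magnetic diagonal blocks of $\Pi_0$ are $\pm(\kappa^2-\nabla\nabla)Y$, where $Y(\rho)=e^{-\kappa\rho}/4\pi\rho$. The mean-value property then gives $|PF(x)|\ge|D|e^{-2\kappa\ell}/16\pi\ell^3$. Taking $F/\|F\|$ as one of the basis fields $F_k$, we find

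$$g(x)\ge\frac{e^{-4\kappa\ell}}{192\pi\ell^3}.\tag{17}$$

By Eq. (15) the kernel $\Gamma''$ is positive, so $\partial_e^2g\ge0$. Suppose that $\partial_e^2g$ vanished on an open set. By analyticity, $g$ would be affine on every chord parallel to $e$, which contradicts Eq. (17) if such a chord ends on the wall. Therefore

$$\int_{\mathcal B}\partial_e^2g\,d^3x>0,\tag{18}$$

unless $\Omega$ is invariant under translations along $e$. In that case $\mathcal F$ is constant in that direction.

We now return to Eq. (8). For $\chi\ge0$ we have $\mathbb W\ge\chi\ge0$, so we can write $\mathbb W=\sum_k|M_k\rangle\langle M_k|$ with each $M_k$ supported on $\mathcal B$. The fields $G_k=-\Gamma'M_k$ satisfy $\Pi G_k=0$, and Eq. (5) gives

$$\Phi''=\sum_k\Big[\langle M_k,\Gamma''M_k\rangle-\langle G_k,\mathbb WG_k\rangle\Big]\ge\sum_k\Big[\langle M_k,\Gamma''M_k\rangle-\|G_k\|^2\Big].\tag{19}$$

By Eq. (15), the destabilizing term is at most two thirds of the stabilizing one. Thus $\Phi''\ge\frac13\mathrm{Tr}\,\mathbb W\Gamma''\ge\frac13\mathrm{Tr}\,\chi\Gamma''\ge0$ at each frequency. Summing over frequencies gives

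$$\boxed{\,k_e\ \ge\ \frac13\,(e\cdot\nabla_{\mathbf r})^2\mathcal F_{\rm CP}\ >\ 0\,},\qquad \mathcal F_{\rm CP}=\frac{k_BT}{2}\sum_n\int_{\mathcal B}\mathrm{tr}\,\chi(x)\Gamma(x,x)\,d^3x .\tag{20}$$

Here $\mathcal F_{\rm CP}$ is the term of first order in $\chi$, the sum of the Casimir–Polder energies of the volume elements. The strict inequality follows from $\chi\ge\chi_0P$ and Eq. (18). Equation (20) holds for every repulsive body, at every position and temperature, in every direction along which the cavity is not translation invariant.

For a smooth bounded cavity, Eqs. (15) and (19) give a second bound,

$$k_e\ge\oint\frac{c_1c_2}{c_1+c_2}\,p\;dA,\qquad p=\frac{k_BT}{2}\sum_n\sum_k|j_k|^2 .\tag{21}$$

Since the body adds $\Pi\mathbb W\Pi$ to the field correlator, $p$ is the excess Maxwell pressure that it produces on the wall.

It remains to show that an equilibrium exists. Since $\mathbb T\ge\chi\ge0$, every $\Phi$ is nonnegative. At a frequency where $\chi\ge\chi_0P$,

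$$\Phi\ge\ln(1+\mathrm{Tr}\,\Gamma\mathbb T\Gamma)\ge\ln\Big(1+\chi_0\int_{\mathcal B}g\,d^3x\Big).\tag{22}$$

Let the body approach a position where it touches the wall at $y$. In that position it contains a cone with vertex $y$, on which $\ell\le|x-y|$. The integral of $|x-y|^{-3}$ over the cone diverges. Equations (17) and (22) and Fatou's lemma then give $\mathcal F\to+\infty$.

In a bounded cavity the allowed positions form a bounded open convex set. On this set $\mathcal F$ has a positive definite Hessian, and it diverges at the boundary. This proves our main result:

*At any temperature $T\ge0$, a repulsive body of any shape in any bounded, convex, ideally conducting cavity has exactly one equilibrium position $\mathbf r_*$. The equilibrium is stable in all three directions, and the force $\mathbf f=-\nabla\mathcal F$ obeys $\mathbf f\cdot(\mathbf r-\mathbf r_*)<0$ at every other position.*

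The body is thus a three-dimensional Boyer oscillator, whose squared eigenfrequencies are the eigenvalues of the Hessian divided by its mass. Uniform gravity and buoyancy add a linear term to $\mathcal F$. They shift the equilibrium but leave it unique and stable.

Convexity of the cavity is necessary for convexity of the free energy. Let $\Omega$ be any smooth, bounded, connected domain, and suppose that $k_e\ge0$ everywhere for all sufficiently small balls with $\epsilon=1$ and a fixed $\mu>1$. For these bodies $\mathbb T$ and $\mathbb W$ are bounded, so Eq. (7) is immediate. Equation (17) still holds near the wall, so $\mathcal F$ still diverges at contact.

Join two points $x,y\in\Omega$ by a path, and choose a ball small enough to travel along it. Consider the segment from $x$ to a point moving along the path. As long as this segment consists of allowed positions, convexity bounds $\mathcal F$ on it by the maximum of $\mathcal F$ on the path. The segment can therefore never reach a contact position. Hence $[x,y]\subset\Omega$, and $\Omega$ is convex.

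Returning to convex cavities, consider the opposite material class, with $\chi\le0$ and $\chi\le-\chi_0P$ in the two conditions above. It includes dielectrics and metals in vacuum. Now $\mathbb W\le0$, so the second term of Eq. (8) is nonpositive and $\Phi''\le\mathrm{Tr}\,\mathbb W\Gamma''\le0$. Where $\chi\le-\chi_0P$, dropping the constraint on $\psi$ in Eq. (4) gives $\mathbb W\le-\chi_0P/(1+\chi_0)$ on $\mathcal B$. Thus

$$\Phi''\le-\frac{\chi_0}{1+\chi_0}\int_{\mathcal B}\partial_e^2g\,d^3x .\tag{23}$$

In a bounded convex cavity such a body therefore has at most one equilibrium, and it is unstable in *every* direction. For these cavities this strengthens the theorem of Ref. [11], which constrains only the sum of the three spring constants.

We can also compare two bodies with $\chi_1\le\chi_2$ at all frequencies, whatever the signs of $\chi_1$ and $\chi_2$. By Eq. (4), $\mathbb W_2-\mathbb W_1=\sum_k|M_k\rangle\langle M_k|$ for suitable $M_k$. Equations (8) and (5) give

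$$\begin{aligned}\Phi_2''-\Phi_1''&=\mathrm{Tr}\,(\mathbb W_2-\mathbb W_1)\big[\Gamma''-\Gamma'(\mathbb W_1+\mathbb W_2)\Gamma'\big]\\&\ge\sum_k\Big[\langle M_k,\Gamma''M_k\rangle-2\|\Gamma'M_k\|_\Omega^2\Big].\end{aligned}\tag{24}$$

By Eq. (16), *the total stiffness $k_x+k_y+k_z$ at a given position is nondecreasing in $\mu$ and nonincreasing in $\epsilon$, in every convex cavity*. In a spherical cavity $h-2S\ge0$, so by Eq. (13) each $k_e$ has this property separately.

Finally, consider the geometry of Ref. [4], with conductors at $z=0$ and $z=2H$ and vacuum between them. Here $k_x=k_y=0$, so $k_z$ itself is monotone. An ideally permeable plate, of any thickness and finite lateral size, is therefore at least as stiff as any body contained in the region it occupies. No perforation, layering or choice of $\epsilon$ and $\mu$ can raise its spring constant.

In this geometry only $e=\hat z$ contributes to Eq. (16), which improves the factor $\frac13$ in Eq. (20) to $\frac12$. The method of images gives

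$$\mathrm{tr}\,\Gamma(x,x)=\text{const}+4\sum_{m=-\infty}^{\infty}Y^{(2)}\big(2|z+2mH|\big),$$

where $Y^{(2)}=d^2Y/d\rho^2$. At $T=0$ we use $\int_0^\infty Y\,d\kappa=1/4\pi\rho^2$, and at $T>0$ we keep only the $n=0$ term, since the others are nonnegative. An ideally permeable body of any shape then satisfies

$$k_z(T=0)\ge\frac{15\hbar c}{8\pi^2}\int_{\mathcal B}\sum_m\frac{d^3x}{(z+2mH)^6},\qquad k_z(T)\ge\frac{3k_BT}{4\pi}\int_{\mathcal B}\sum_m\frac{d^3x}{|z+2mH|^5}.\tag{25}$$

For a plate of thickness comparable to $H$, these bounds scale per unit area as $\hbar c/H^5$ and $k_BT/H^4$. These are the quantum and classical laws found in Ref. [4].

In summary, the stability of the Boyer oscillator requires neither flat surfaces, symmetry nor weak coupling. Passivity bounds the destabilizing multiple-scattering term by the energy of the displacement field $G$, while convexity of the wall makes the stabilizing term at least $3/2$ times that energy. Both statements hold frequency by frequency, so the result covers the quantum regime, the classical regime and the crossover between them. We have assumed an ideally conducting wall and a fixed orientation of the body. Walls of finite conductivity and the stability of orientations are not covered by the argument.

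---

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] I. E. Dzyaloshinskii, E. M. Lifshitz, and L. P. Pitaevskii, Adv. Phys. **10**, 165 (1961).

[3] T. H. Boyer, Phys. Rev. A **9**, 2078 (1974).

[4] J. Sarabadani, B. Ojaghi Dogahe, and R. Podgornik, arXiv:1510.00928.

[5] J. N. Munday, F. Capasso, and V. A. Parsegian, Nature **457**, 170 (2009).

[6] A. W. Rodriguez, J. N. Munday, J. D. Joannopoulos, F. Capasso, D. A. R. Dalvit, and S. G. Johnson, Phys. Rev. Lett. **101**, 190404 (2008).

[7] S. J. Rahi and S. Zaheer, Phys. Rev. Lett. **104**, 070405 (2010); arXiv:0909.4510.

[8] S. C. Lim and L. P. Teo, arXiv:0812.0426.

[9] T. Schoger and G.-L. Ingold, arXiv:2401.14738.

[10] C. Romaniega, arXiv:2008.02031 and arXiv:2108.00162.

[11] S. J. Rahi, M. Kardar, and T. Emig, Phys. Rev. Lett. **105**, 070404 (2010); arXiv:0911.5364.

[12] L. A. Caffarelli and A. Friedman, Duke Math. J. **52**, 431 (1985); P. Cardaliaguet and R. Tahraoui, J. Math. Pures Appl. **81**, 223 (2002); X. Liang and W. Wang, arXiv:2609.29288.

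[13] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[14] O. Kenneth and I. Klich, Phys. Rev. B **78**, 014103 (2008); S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. D **80**, 085021 (2009).

[15] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Mathematics 1607 (Springer, 1995), Sec. 2.4. We use the following statement: a smooth form on a compact manifold with smooth boundary is the orthogonal sum of a co-closed form and $dA$, where $A$ is smooth and has zero tangential part on the boundary.

[16] A. Henrot and M. Pierre, *Shape Variation and Optimization* (European Mathematical Society, 2018), Ch. 5.

[17] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Sec. 3.1.
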